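\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=3.5cm, bottom=3cm, left=3.3cm, right=3.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcounter{intro}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{introthm}[intro]{Theorem}
\newtheorem{introcor}[intro]{Corollary}
\newtheorem{introprop}[intro]{Proposition}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{intronot}{Notation}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Dbc}{D^b_{\operatorname{coh}}}
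\newcommand{\mubds}{\mu_{\operatorname{bds}}}
\newcommand{\RG}{\mathbf{R}\underline{\Gamma}}

\title[Locality and birational derived splinters]{Failure of locality for \\ birational derived splinters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    We prove that being a birational derived splinter is not a local property, which answers a question of De Deyn, Lank, Manali Rahul, and Venkatesh. First, in every positive characteristic, we construct a normal projective fourfold that is not a birational derived splinter, although it is the union of two open subschemes that are. Second, we bound the failure of locality by the dimension of the non-Cohen--Macaulay locus. It follows that four is the least dimension of a counterexample. Powers of our fourfold show that the generation level attached to birational morphisms can be arbitrarily large while it equals one at every stalk.
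\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This note is about gluing splittings in the derived category of a Noetherian scheme. Given a proper birational morphism $f\colon Y\to X$, one can ask whether $\OO_X\to \RR f_\ast\OO_Y$ splits near each point of $X$, or whether it splits on all of $X$. We show that the two conditions differ, even when they are imposed for every $f$. We also bound how far apart they can be.

Let us recall the notions involved. A reduced Noetherian scheme $X$ is a \textit{birational derived splinter} if $\OO_X\to \RR f_\ast\OO_Y$ splits for every proper birational morphism $f\colon Y\to X$; see \cite{Lyu22}. For varieties in characteristic zero, this is equivalent to having rational singularities \cite{Kov00,Bha12}. The condition is the first case of a statement about generation. Namely, $\OO_X$ can always be built from $\RR f_\ast \Dbc(Y)$ in finitely many steps \cite[Lemma 3.9]{DL24}, a fact that rests on work of Aoki \cite{Aok21}. De Deyn, Lank, Manali Rahul, and Venkatesh \cite{DLMV26} define $\mubds(X)$ as the supremum, over all proper birational $f$, of the number of steps required (see Definition~\ref{def:mu}). Birational derived splinters are exactly the reduced schemes with $\mubds(X)=1$.

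A class of singularities ought to be detected by local rings. This is the case for birational derived splinters that are affine \cite{Lyu22}, \cite[Proposition 5.4]{Die26}, and for varieties in characteristic zero. In the Cohen--Macaulay setting the condition is tied to pseudo-rationality; see \cite[Lemma 2.10]{DLMV26}. Whether it can be checked on stalks for a general scheme was left open in \cite[\S 3.3]{DLMV26}.

The closest earlier result is due to Diembeck. Starting from an \'etale double cover of curves in characteristic two, he constructs a quasi-projective surface with $\mubds=3$ whose local rings have $\mubds\leq 2$ \cite[Example 10.1]{Die26}. Some of these local rings are not birational derived splinters, and the original question is recorded as open in \cite[\S 1.9]{Die26}. Our main result settles it.

\begin{introthm}[see Theorem~\ref{thm:main}]\label{introthm:main}
    Let $k$ be an algebraically closed field of characteristic $p>0$. There is a normal projective fourfold $X$ over $k$ with the following properties:
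    \begin{enumerate}
        \item every local ring of $X$ is a birational derived splinter, and $X$ is the union of two open subschemes that are birational derived splinters
        \item $X$ has a finite \'etale cover of degree $p$ that is a birational derived splinter
        \item $X$ is not a birational derived splinter; more precisely, $\mubds(X)=2$.
    \end{enumerate}
\end{introthm}

Thus the property is neither stalk-local nor Zariski-local, and it does not descend along finite \'etale covers of projective varieties. Moreover, no function of the values of $\mubds$ at the local rings can bound its global value:

\begin{introcor}[see Corollary~\ref{cor:powers}]\label{introcor:powers}
    Let $X$ be as in Theorem~\ref{introthm:main} and let $n\geq 1$. Then every local ring of $X^n$ is a birational derived splinter, and $\mubds(X^n)=n+1$.
\end{introcor}

A counterexample has to meet two demands. A resolution must have nonzero higher direct images, even though these split off locally. The local splittings must also fail to be unique, which rules out Cohen--Macaulay singularities. In our example, $X$ contains an elliptic curve $B$ with an \'etale cover $\pi\colon C\to B$ of degree $p$. The only nonzero higher direct image from a resolution is the second one, and it equals $\pi_\ast\OO_C/\OO_B$. Splitting it off amounts to splitting $\OO_B\to\pi_\ast\OO_C$, which can be done locally but not globally.

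The construction draws on several known ideas. The same kind of \'etale cover drives Diembeck's example. Group cohomology at an isolated fixed point of $\mathbb{Z}/p$ prevents a quotient from being Cohen--Macaulay \cite{ES80,Fog81}, even when the quotient is birationally mild \cite{Tot19}. We arrange for these local classes to generate the higher direct image. To do so, we realize a chosen normal crossing variety as an exceptional divisor, by an equivariant version of a method of Koll\'ar (see \cite{KK14}).

Our second result goes in the positive direction. Its proof is a d\'evissage on supports, close to Olander's argument that long composites of locally zero morphisms vanish \cite{Ola23}.

\begin{introprop}[see Proposition~\ref{prop:bound}]\label{introprop:bound}
    Let $X$ be a Noetherian scheme whose local rings are birational derived splinters. Suppose $c\geq 0$ is an integer such that $\dim\overline{\{x\}}\leq c$ whenever $\OO_{X,x}$ is not Cohen--Macaulay. Then $\mubds(X)\leq c+1$.
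\end{introprop}

As a consequence, the dimension in Theorem~\ref{introthm:main} is optimal in every positive characteristic.

\begin{introcor}[see Corollary~\ref{cor:dimension}]
    Let $X$ be a Noetherian scheme of finite dimension $d$ whose local rings are birational derived splinters. Then $\mubds(X)\leq\max\{1,d-2\}$. In particular, $X$ is a birational derived splinter if $d\leq 3$.
\end{introcor}

We do not know whether this bound is attained when $d\geq 5$.

\begin{intronot}
    We use the following conventions.
    \begin{enumerate}
        \item $k$ is an algebraically closed field of characteristic $p>0$; varieties are integral, and unadorned products are taken over $k$
        \item $G$ is the group $\mathbb{Z}/p$, with generator $\sigma$
        \item $\Dbc(X)$ is the derived category of complexes on $X$ with bounded coherent cohomology; tensor products of complexes are derived
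        \item $\RG_W$ is the functor of local cohomology along a closed subset $W$, and $\mathcal{H}^j_W$ is its $j$-th cohomology sheaf.
    \end{enumerate}
\end{intronot}

\section{Background}
\label{sec:background}

Here we collect what is needed about levels and about group cohomology. More on generation and descendability can be found in \cite{BVdB03,MNN17}.

\begin{definition}\label{def:mu}
    Let $\mathcal{S}$ be a subcategory of a triangulated category, and let $f\colon Y\to X$ be a proper surjective morphism of Noetherian schemes.
    \begin{enumerate}
        \item $\langle\mathcal{S}\rangle_1$ is the closure of $\mathcal{S}$ under shifts, finite sums, and retracts; $\langle\mathcal{S}\rangle_{n+1}$ consists of the retracts of extensions of an object of $\langle\mathcal{S}\rangle_n$ by an object of $\langle\mathcal{S}\rangle_1$
        \item the \textbf{level} of $f$, denoted $e(f)$, is the least $n\geq 1$ with $\OO_X\in\langle\RR f_\ast\Dbc(Y)\rangle_n$
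        \item $\mubds(X)$ is the supremum of the levels of the proper birational morphisms to $X$
        \item the \textbf{obstruction} of $f$ is the morphism $\delta_f$ in the distinguished triangle
        \begin{displaymath}
            I_f\xrightarrow{\ \delta_f\ }\OO_X\to\RR f_\ast\OO_Y\to I_f[1].
        \end{displaymath}
    \end{enumerate}
\end{definition}

\begin{remark}\label{rmk:cited}
    We rely on the following results.
    \begin{enumerate}
        \item\label{it:level} $e(f)$ is the least $n\geq 1$ such that $\delta_f^{\otimes n}=0$. This is \cite[Proposition 4.2]{Die26}, which combines \cite[Remark 4.10]{MNN17} with the truncation lemma \cite[Lemma 3.8]{DL24}.
        \item\label{it:bhatt} Regular Noetherian schemes are birational derived splinters. This is due to Bhatt; see \cite[Lemma 3.16]{LV25}.
        \item\label{it:cp} A projective threefold over $k$ has a projective resolution of singularities that is an isomorphism over the smooth locus \cite{CP08,CP09}.
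        \item\label{it:cr} Let $g\colon Y\to X$ and $g^\prime\colon Y^\prime\to X$ be morphisms of varieties over $k$, with $Y$ and $Y^\prime$ smooth. If some variety has proper birational $X$-morphisms to both $Y$ and $Y^\prime$, then $R^jg_\ast\OO_Y\cong R^jg^\prime_\ast\OO_{Y^\prime}$ for all $j$ \cite[Theorem 1]{CR11}.
    \end{enumerate}
\end{remark}

The next lemma is a special case of \cite[Theorem 7.1]{Die26}. We include the short argument.

\begin{lemma}\label{lem:resolution_computes}
    Let $f\colon Y\to X$ be a proper birational morphism of integral Noetherian schemes, with $Y$ regular. Then $\mubds(X)=e(f)$.
\end{lemma}

\begin{proof}
    Let $f^\prime\colon Y^\prime\to X$ be proper birational. Let $f^{\prime\prime}\colon Y^{\prime\prime}\to X$ be the reduced component of $Y\times_XY^\prime$ that dominates $X$. The composite of $\delta_{f^\prime}$ with $\OO_X\to\RR f^{\prime\prime}_\ast\OO_{Y^{\prime\prime}}$ is zero. By Remark~\ref{rmk:cited}\eqref{it:bhatt}, the morphism $\RR f_\ast\OO_Y\to\RR f^{\prime\prime}_\ast\OO_{Y^{\prime\prime}}$ splits. So the composite of $\delta_{f^\prime}$ with $\OO_X\to\RR f_\ast\OO_Y$ is already zero. Hence $\delta_{f^\prime}$ factors through $\delta_f$, and $e(f^\prime)\leq e(f)$.
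\end{proof}

\begin{lemma}\label{lem:supports}
    Let $X$ be a Noetherian scheme, and let $u\colon K\to\OO_X$ and $v\colon K^\prime\to\OO_X$ be morphisms in its derived category. Let $W_1,\ldots,W_r$ be disjoint closed subsets. Suppose $u$ vanishes on the complement of their union, and $v$ vanishes on an open neighborhood of each $W_a$. Then $u\otimes v=0$.
\end{lemma}

\begin{proof}
    The morphism $u$ factors through $\bigoplus_a\RG_{W_a}\OO_X$. So it suffices to show that each $\RG_{W_a}\OO_X\otimes v$ is zero. This is a morphism between complexes supported on $W_a$. It is therefore determined by its restriction to any open neighborhood of $W_a$.
\end{proof}

\begin{definition}\label{def:equivariant}
    Let $T$ be a quasi-projective $k$-scheme with an action of $G$ and quotient $q\colon T\to T/G$. Let $\mathcal{F}$ be an equivariant quasi-coherent sheaf on $T$.
    \begin{enumerate}
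        \item $\mathcal{F}^{hG}$ is the $2$-periodic complex on $T/G$, starting in degree zero, given by
        \begin{displaymath}
            q_\ast\mathcal{F}\xrightarrow{\sigma-1}q_\ast\mathcal{F}\xrightarrow{1+\sigma+\cdots+\sigma^{p-1}}q_\ast\mathcal{F}\xrightarrow{\sigma-1}\cdots
        \end{displaymath}
        \item for an invariant morphism $a=f\circ q\colon T\to X$, we set $\RR a^G_\ast\mathcal{F}:=\RR f_\ast(\mathcal{F}^{hG})$; its cohomology sheaves are denoted $R^ja^G_\ast\mathcal{F}$, or $H^j_G(T,\mathcal{F})$ if $X=\operatorname{Spec}(k)$.
    \end{enumerate}
\end{definition}

\begin{remark}
    The cohomology sheaves of $\mathcal{F}^{hG}$ are the group cohomology sheaves $\mathcal{H}^j(G,q_\ast\mathcal{F})$. In positive degrees they are $2$-periodic, and they vanish wherever the action is free. There is a spectral sequence
    \begin{equation}\label{eq:spectral}
        \mathcal{H}^j(G,R^la_\ast\mathcal{F})\Longrightarrow R^{j+l}a^G_\ast\mathcal{F}.
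    \end{equation}
    If $G$ acts trivially on $T$, then $\OO_T^{hG}=\bigoplus_{j\geq 0}\OO_T[-j]$.
\end{remark}

\begin{example}\label{ex:actions}
    The following two actions are fixed for the rest of the paper.
    \begin{enumerate}
        \item\label{it:line} Let $\PP^1_z$ be the projective line with the action $z\mapsto z+1$. Give $\Pi_n:=(\PP^1_z)^n$ the diagonal action. Its only fixed point is $o:=(\infty,\ldots,\infty)$. On $U:=\PP^1_z\setminus\mathbb{F}_p$, the ideal of $\infty$ has the $k$-basis $(z-c)^{-j}$ for $c\in\mathbb{F}_p$ and $j\geq 1$. So it is a free $kG$-module, complementary to the constants. Taking tensor powers, the ideal of $o$ in $\OO(U^n)$ is a free $kG$-module.
        \item\label{it:curve} Let $E$ be an ordinary elliptic curve, on which $\sigma$ acts as translation by a point of order $p$. Then \eqref{eq:spectral} gives an exact sequence
        \begin{displaymath}
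            0\to H^1(G,k)\to H^1(E/G,\OO_{E/G})\to H^1(E,\OO_E).
        \end{displaymath}
        All three spaces have dimension one. Hence the first map is bijective and the second is zero. In particular, $\OO_{E/G}\to q_\ast\OO_E$ does not split.
    \end{enumerate}
\end{example}

\section{Results}
\label{sec:results}

Most of this section is devoted to Theorem~\ref{introthm:main}. We begin with the fixed points that will occur in the construction.

\begin{lemma}\label{lem:fixed_points}
    Let $T$ be a quasi-projective $G$-scheme over $k$, and let $W$ be a variety with trivial action. Suppose an equivariant morphism $T\to\Pi_n\times W$ is \'etale at a fixed closed point $y$. Let $\mathcal{J}$ be the ideal of the preimage of $\{o\}\times W$. Then $T/G\to(\Pi_n/G)\times W$ is \'etale at $q(y)$, and $\mathcal{H}^j(\mathcal{J}^{hG})$ vanishes at $q(y)$ for all $j>0$.
\end{lemma}

\begin{proof}
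    As $y$ is the only point over $q(y)$, the completion of $q_\ast\OO_T$ at $q(y)$ is $\widehat{\OO}_{T,y}$. Invariants and group cohomology commute with this completion, by flatness. The same holds for $\Pi_n\times W$, and the two complete local rings are equivariantly isomorphic. Taking invariants gives the first claim. The second reduces to the case $T=\Pi_n\times W$, where it follows from Example~\ref{ex:actions}\eqref{it:line}.
\end{proof}

\begin{lemma}\label{lem:model}
    There is a projective resolution $\rho\colon\Pi^\prime\to\Pi_3/G$ with $\RR\rho_\ast\OO_{\Pi^\prime}=\OO_{\Pi_3/G}$.
\end{lemma}

\begin{proof}
    By Lemma~\ref{lem:fixed_points}, restriction to $o$ gives a distinguished triangle
    \begin{displaymath}
        \OO_{\Pi_3/G}\to\OO_{\Pi_3}^{hG}\to\bigoplus_{j\geq 1}q_\ast\OO_o[-j]\to\OO_{\Pi_3/G}[1].
    \end{displaymath}
    Since $\RR\Gamma(\Pi_3,\OO)=k$, the restriction $H^j_G(\Pi_3,\OO)\to H^j(G,k)$ is bijective for every $j$. It follows that $\RR\Gamma(\Pi_3/G,\OO)=k$.

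    Take $\rho$ as in Remark~\ref{rmk:cited}\eqref{it:cp}. The variety $\Pi^\prime$ is rational, with function field $k(z_1^p-z_1,\,z_2-z_1,\,z_3-z_1)$. So $\RR\Gamma(\Pi^\prime,\OO)=k$ by Remark~\ref{rmk:cited}\eqref{it:cr}. The cone of $\OO_{\Pi_3/G}\to\RR\rho_\ast\OO_{\Pi^\prime}$ thus has no hypercohomology. It is supported at the single point $q(o)$, and hence is zero.
\end{proof}

Next we place the two actions of Example~\ref{ex:actions} on a single rational surface.

\begin{lemma}\label{lem:surface}
    There is a smooth projective $G$-surface $\Sigma$ with an equivariant birational morphism $\Sigma\to\Pi_2$ that is an isomorphism over a neighborhood of $o$, and such that $E$ embeds equivariantly in $\Sigma\setminus\{o\}$.
\end{lemma}

\begin{proof}
    For a stable affine open $U\subset E$ we have $H^1(G,\OO(U))=0$. So the cocycle $1$ is a coboundary, and there is an equivariant morphism $E\to\PP^1_z$ with no pole on $U$. We are free to add invariant functions to it.

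    Choose such a function $z_1$ with $dz_1\neq 0$, and let $\Phi$ be a reduced fiber of $z_1$ over a point of $\mathbb{A}^1$. The points of $\Phi$ lie in distinct orbits, because $z_1$ separates the points of each such orbit. Choose a second equivariant function $z_2$ that is regular on a stable affine open containing $\Phi$ and the poles of $z_1$. After adding an invariant function that is regular on this open, $z_2$ takes distinct values on $\Phi$. Then $z_2$ has degree at least $\#\Phi=[k(E):k(z_1)]$ over $k(z_1)$. Hence $(z_1,z_2)\colon E\to\Pi_2$ is birational onto its image, and this image avoids $o$. We obtain $\Sigma$ by repeatedly blowing up the singular points of the image and of its strict transforms.
\end{proof}

Fix such a surface $\Sigma$. Its only fixed point is $o$, and $\RR\Gamma(\Sigma,\OO)=k$. Fix also a very ample line bundle $\mathcal{L}$ on $\Sigma/G$. Let $\PP^1_w$ be a projective line with trivial action, and set
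\begin{displaymath}
    M:=\Sigma\times\PP^1_w,\qquad Z_1:=(E\times\PP^1_w)\cup(\Sigma\times\{0\})\subset M.
\end{displaymath}
We write $\mathcal{M}$ for the very ample line bundle $\mathcal{L}\boxtimes\OO(1)$ on $M/G$, and also for its pullbacks. The next lemma makes $Z_1$ an exceptional divisor in a threefold with isolated fixed points. By a \textit{node} we mean a point with complete local ring $k[[x_1,x_2,x_3,x_4]]/(x_1x_2+x_3x_4)$.

\begin{lemma}\label{lem:threefold}
    For every $m\gg 0$, there is a normal projective $G$-threefold $T_1$ that contains $Z_1$ equivariantly as a Cartier divisor, and an invariant morphism $w\colon T_1\to\PP^1_w$ extending the projection of $Z_1$, such that:
    \begin{enumerate}
        \item\label{it:conormal} $\OO_{Z_1}(-Z_1)\cong\mathcal{M}^{\otimes m}|_{Z_1}$
        \item\label{it:etale} there is an equivariant morphism $T_1\to\Pi_3$ that is \'etale at every fixed point
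        \item\label{it:nodes} the singularities of $T_1$ are finitely many nodes, none of them fixed
        \item\label{it:infinity} $w$ is smooth along $w^{-1}(\infty)$, and this fiber contains no fixed point
        \item\label{it:contract} there is an invariant morphism $\varphi$ from $T_1$ to a projective variety $P$ such that $Z_1$ is set-theoretically a fiber of $\varphi$, and all other fibers are finite.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Set $N:=M\times\PP^1_z$ and $t:=1/z$, and identify $M$ with the divisor $\{t=0\}$. The fixed locus of $N$ is the line $\{o\}\times\PP^1_w\subset M$. Denote its complement by $N^\circ$. Let $D_0\subset\Sigma$ be the preimage of a general member of $|\mathcal{L}^{\otimes m}|$. It is smooth, avoids $o$, and meets $E$ transversally. Pick distinct $c_1,\ldots,c_m\in k^\times$, and put
    \begin{displaymath}
        D:=(D_0\times\PP^1_w)\cup(\Sigma\times\{c_1,\ldots,c_m\}).
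    \end{displaymath}
    Then $D$ is cut out by a section $\gamma\in H^0(M/G,\mathcal{M}^{\otimes m})$. The divisor $Z_1+D$ has simple normal crossings, and its singular locus lies in $N^\circ$.

    \textit{A hypersurface through $Z_1+D$.} Since $E$ avoids $o$, the divisor $Z_1$ is the pullback of a Cartier divisor $\overline{Z}_1$ on $M/G$. Let $[u_0:u_1]$ be coordinates on $\PP^1_z/G$, with $u_0$ vanishing at $\infty$. Let $\mathcal{N}$ be the pullback of $\mathcal{M}^{\otimes m}(\overline{Z}_1)\boxtimes\OO(m)$ along the finite morphism $N/G\to(M/G)\times(\PP^1_z/G)$. Let $s_0$ be the section of $\mathcal{N}$ given by the product of $\gamma u_1^m$ with the equation of $\overline{Z}_1$. Let $\mathcal{I}$ be the ideal of the reduced image of $M$ in $N/G$; it is invertible on $N^\circ/G$.

    For $m\gg 0$, the bundle $\mathcal{N}$ is ample, and $\mathcal{I}\otimes\mathcal{N}$ is the tensor product of a globally generated sheaf with a very ample line bundle. So the global sections of $\mathcal{I}\otimes\mathcal{N}$ define an immersion of $N^\circ/G$. Take a general $s_1\in H^0(N/G,\mathcal{I}\otimes\mathcal{N})$, and let $T_0\subset N$ be the zero scheme of $s_0+s_1$. Then $T_0\cap M=Z_1+D$. Near a point of $M$, the equation of $T_0$ is
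    \begin{displaymath}
        x+tb=0,
    \end{displaymath}
    where $x$ is a local equation of $(Z_1+D)\times\PP^1_z$ and $s_1=tb$.

    We apply Bertini's theorem on $N^\circ/G$, and pull back along the \'etale quotient map. Both $T_0$ and its fiber over $w=\infty$ are then smooth away from $M$. Moreover, $\{b=0\}$ meets the double curves of $Z_1+D$ transversally. It avoids the triple points, as well as the finitely many points of the double curves with $w=\infty$.

    At a point of $M$, the hypersurface $T_0$ is smooth if $Z_1+D$ is smooth there or if $b\neq 0$. At each of the finitely many remaining points we have $x=x_1x_2$, where $x_1,x_2,t,b$ is a regular system of parameters of $N$. These points are nodes. The same reasoning, applied to the curve $E+D_0$, shows that the fiber of $T_0$ over $w=\infty$ is smooth. Being an ample hypersurface with isolated singularities, $T_0$ is connected and normal.

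    The fixed line of $N$ meets $T_0$ transversally, at $w=0,c_1,\ldots,c_m$. Hence the projection $T_0\to\Sigma\times\PP^1_z\to\Pi_3$ is \'etale at the fixed points. This proves \eqref{it:etale}, \eqref{it:nodes}, and \eqref{it:infinity} for $T_0$.

    \textit{A small blowup.} Let $T_1$ be the blowup of $T_0$ along $D$, whose ideal is $(\gamma,t)$. The divisor $D$ is Cartier on $T_0$, except at those nodes where one branch, say $x_1=0$, belongs to $Z_1$ and the other belongs to $D$. Over such a node, $T_1$ is the small resolution given by blowing up $(x_2,t)$. Thus $T_1$ satisfies \eqref{it:etale}, \eqref{it:nodes}, and \eqref{it:infinity} as well.

    Let $\widetilde{D}\subset T_1$ be the scheme-theoretic preimage of $D$. The fiber $\{t=0\}$ is the sum of $\widetilde{D}$ and an effective Cartier divisor, and we claim the latter maps isomorphically onto $Z_1$. This needs checking only over the nodes that were resolved. There, the divisor lies in the chart $t=x_2t^\prime$, on which $x_1=-t^\prime b$ and $x_2,t^\prime,b$ are coordinates. It is given by $t^\prime=0$, which proves the claim. We identify this divisor with $Z_1$. Each exceptional curve meets $Z_1$ without being contained in it. As $Z_1+\widetilde{D}$ is a fiber of $T_1\to\PP^1_z$, we get
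    \begin{displaymath}
        \OO_{Z_1}(-Z_1)\cong\OO_{Z_1}(\widetilde{D})\cong\OO_M(D)|_{Z_1},
    \end{displaymath}
    which is \eqref{it:conormal}.

    \textit{The contraction.} Let $y_1,\ldots,y_r$ be a basis of $H^0(M/G,\mathcal{M}^{\otimes pm})$, and consider the sections $u_1\gamma^p,u_0y_1,\ldots,u_0y_r$. They have no common zero away from $M$, and near $M$ their base ideal is $(\gamma^p,t^p)$. On $T_1$ this ideal becomes $\OO(-p\widetilde{D})$. So they define an invariant morphism $T_1\to\PP^r$, whose fiber over $[1:0:\cdots:0]$ is $pZ_1$. Let $\varphi\colon T_1\to P:=\PP^r\times(\PP^1_z/G)$ be its product with the projection. Then $Z_1$ is set-theoretically a fiber of $\varphi$.

    Any other fiber of $\varphi$ maps to a single point of $(M/G)\times(\PP^1_z/G)$, because the $y_l$ embed $M/G$. A curve in such a fiber would therefore be exceptional for $T_1\to T_0$. But exceptional curves meet $Z_1$. This proves \eqref{it:contract}.
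\end{proof}

We now build the fourfold. Put
\begin{displaymath}
    S:=(\PP^1_z\times E)/G,\qquad B:=E/G.
\end{displaymath}
Let $\pi\colon S\to B$ be the projection, and let $\psi\colon S\to\PP^1_w$ be given by $w=z^p-z$. After the \'etale base change $E\to B$, the morphism $(\psi,\pi)\colon S\to\PP^1_w\times B$ becomes the product of $z\mapsto z^p-z$ with the identity of $E$. So $(\psi,\pi)$ is finite and flat, and it is \'etale over $\mathbb{A}^1\times B$. Likewise, $S$ is smooth and $\RR\pi_\ast\OO_S=\OO_B$. The fibers of $\psi$ are connected, and $C:=\psi^{-1}(0)$ is isomorphic to $E$ over $B$. Set $\mathcal{A}:=\pi_\ast\OO_C$. By Example~\ref{ex:actions}\eqref{it:curve}, the exact sequence of vector bundles
\begin{equation}\label{eq:nonsplit}
    0\to\OO_B\to\mathcal{A}\to\mathcal{Q}\to 0
\end{equation}
does not split.

From here on, $G$ acts trivially on $S$, $B$, and $C$. With $T_1$ as in Lemma~\ref{lem:threefold}, define
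\begin{displaymath}
    T:=T_1\times_{\PP^1_w}S,\qquad Y:=T/G.
\end{displaymath}
The preimage of $Z_1$ in $T$ is the Cartier divisor
\begin{displaymath}
    Z=(E\times S)\cup(\Sigma\times C).
\end{displaymath}
Denote its projection by $h\colon Z\to B$, and set $L:=\OO_Z(-Z)$.

It remains to choose $m$. After base change along $E\to B$, the family $h$ becomes constant, with fiber $(E\times\PP^1_z)\cup(\Sigma\times\mathbb{F}_p)$. This is a reduced connected Cohen--Macaulay surface, so $h_\ast\OO_Z=\OO_B$. Moreover, $L$ becomes the pullback of the $m$-th power of an ample line bundle on this surface. Neither the surface nor the ample bundle depends on $m$. By Serre vanishing and duality \cite[III.5.2, III.7.6]{Har77}, we may fix $m$ so large that, for all $n\geq 1$,
\begin{equation}\label{eq:vanishing}
    R^jh_\ast L^{\otimes n}=0\quad(j>0),\qquad R^jh_\ast L^{\otimes -n}=0\quad(j<2).
\end{equation}

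\begin{lemma}\label{lem:fourfold}
    The scheme $Y$ is a normal projective fourfold, and the following hold:
    \begin{enumerate}
        \item\label{it:res} there is a projective resolution $\rho\colon Y^\prime\to Y$ with $\RR\rho_\ast\OO_{Y^\prime}=\OO_Y$
        \item\label{it:con} there are a birational $B$-morphism $f\colon Y\to X$ to a normal projective fourfold and a section $i\colon B\to X$ such that $f$ is an isomorphism away from $i(B)$, the set-theoretic preimage of $i(B)$ in $T$ is $Z$, and $f\circ q|_Z=i\circ h$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Set $Y_1:=T_1/G$, and take a resolution $\rho_1\colon Y_1^\prime\to Y_1$ as in Remark~\ref{rmk:cited}\eqref{it:cp}. By Lemmas~\ref{lem:fixed_points} and~\ref{lem:threefold}, each singular point of $Y_1$ either is a node or has a neighborhood that is \'etale over $\Pi_3/G$. In both cases, some resolution of a neighborhood has no higher direct images of its structure sheaf: blow up the node, or pull back the resolution of Lemma~\ref{lem:model}. Hence $\RR\rho_{1,\ast}\OO_{Y_1^\prime}=\OO_{Y_1}$ by Remark~\ref{rmk:cited}\eqref{it:cr}.

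    Since $\psi$ is flat, $Y=Y_1\times_{\PP^1_w}S$. Put $Y^\prime:=Y_1^\prime\times_{\PP^1_w}S$. It is smooth, because $\psi$ is smooth over $\mathbb{A}^1$ and $Y_1^\prime\to\PP^1_w$ is smooth along its fiber over $\infty$. It is connected, because the fibers of $\psi$ are. Flat base change gives $\RR\rho_\ast\OO_{Y^\prime}=\OO_Y$. This proves \eqref{it:res}, and shows that $Y$ is integral and normal.

    The morphism $Y\to Y_1\times B$ is finite. Compose it with the morphism to $P\times B$ induced by $\varphi$, and let $f\colon Y\to X$ be the Stein factorization of the composite. Let $v\in P$ be the image of $Z_1$. The preimage of $v$ in $T$ is set-theoretically $Z$. Away from $v$, the morphism $f$ is finite, and hence an isomorphism. The reduced scheme $Z$ maps to the fiber of $X$ over $v$, which is finite over $B$. As $h_\ast\OO_Z=\OO_B$, this map factors through $h$. This gives the section $i$, whose image is that whole fiber because $T\to X$ is surjective.
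\end{proof}

The following computation is the core of the argument. Its first step is the periodicity trick familiar from Smith theory.

\begin{proposition}\label{prop:cohomology}
    We have $R^jf_\ast\OO_Y=0$ for $j\neq 0,2$. There is a morphism
    \begin{displaymath}
        \theta\colon i_\ast\mathcal{A}[-2]\to\RR f_\ast\OO_Y
    \end{displaymath}
    with the following properties:
    \begin{enumerate}
        \item\label{it:theta_one} $\mathcal{H}^2(\theta)$ induces an isomorphism $i_\ast\mathcal{Q}\cong R^2f_\ast\OO_Y$
        \item\label{it:theta_two} $\mathcal{H}^2_{i(B)}(\theta)\colon i_\ast\mathcal{A}\to\mathcal{H}^2_{i(B)}(\RR f_\ast\OO_Y)$ is an isomorphism.
    \end{enumerate}
\end{proposition}

\begin{proof}
    Write $a:=f\circ q\colon T\to X$. The fixed locus of $T$ is a disjoint union of curves, one for each fixed point of $T_1$. The only one that meets $Z$ is $F:=\{o\}\times C$. All of the assertions, including the existence of $\theta$, depend only on an open neighborhood of $i(B)$. So we remove from $X$ the images of the other fixed curves, and assume that $F$ is the whole fixed locus.

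    The morphisms $T\to\Pi_3\times B$ and $Z\to\Pi_2\times B$ are \'etale along $F$. Let $\mathcal{J}_T$ and $\mathcal{J}_Z$ be the ideals of $F$ in $T$ and $Z$. By Lemma~\ref{lem:fixed_points}, the complexes $\mathcal{J}_T^{hG}$ and $\mathcal{J}_Z^{hG}$ have no cohomology in positive degrees. In particular, restriction to $F$ identifies $\tau^{\geq 1}\OO_T^{hG}$ with $\bigoplus_{j\geq 1}q_\ast\OO_F[-j]$. Applying $\RR f_\ast$ to the truncation triangle of $\OO_T^{hG}$, we obtain a distinguished triangle
    \begin{equation}\label{eq:triangle}
        \RR f_\ast\OO_Y\to\RR a^G_\ast\OO_T\to\bigoplus_{j\geq 1}i_\ast\mathcal{A}[-j]\to\RR f_\ast\OO_Y[1].
    \end{equation}
    We define $\theta$ by restricting the connecting morphism to the summand $j=1$ and shifting.

    \textit{Step 1: the restriction $R^ja^G_\ast\OO_T\to R^ja^G_\ast\OO_Z$ is bijective for $j>0$.} It suffices to show that $R^ja^G_\ast\OO_T(-Z)=0$ for $j>0$. The sheaf $\OO_T(-Z)/\OO_T(-nZ)$ is an iterated extension of positive powers of $L$. So \eqref{eq:vanishing} and the theorem on formal functions give $R^la_\ast\OO_T(-Z)=0$ for $l>0$. By \eqref{eq:spectral},
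    \begin{displaymath}
        R^ja^G_\ast\OO_T(-Z)\cong\mathcal{H}^j(G,a_\ast\OO_T(-Z)),
    \end{displaymath}
    and the right side is $2$-periodic for $j>0$. On the other hand, $\OO_T(-Z)$ is the kernel of the surjection $\mathcal{J}_T\to\mathcal{J}_Z$. Hence $\OO_T(-Z)^{hG}$ has bounded cohomology, and the left side vanishes for $j\gg 0$. It therefore vanishes for all $j>0$.

    \textit{Step 2: the restriction $R^ja^G_\ast\OO_Z\to R^ja^G_\ast\OO_F=i_\ast\mathcal{A}$ is injective with image $i_\ast\OO_B$ for $j=1$, and is bijective for $j\geq 2$.} All of these sheaves live on $B$, so we omit $i_\ast$. Consider the exact sequence
    \begin{displaymath}
        0\to\OO_Z\to\OO_{E\times S}\oplus\OO_{\Sigma\times C}\to\OO_{E\times C}\to 0.
    \end{displaymath}
    By the K\"unneth formula, $R^ja^G_\ast$ turns the surjection into
    \begin{equation}\label{eq:mv}
        \big(H^j_G(E,\OO)\otimes\OO_B\big)\oplus\big(H^j_G(\Sigma,\OO)\otimes\mathcal{A}\big)\to H^j_G(E,\OO)\otimes\mathcal{A}.
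    \end{equation}
    Here $H^j_G(\Sigma,\OO)=H^j(G,k)=k$, and restriction to $F$ identifies the second summand with $R^ja^G_\ast\OO_F$. We also have $H^j_G(E,\OO)=H^j(E/G,\OO)$, which is zero for $j\geq 2$. For $j\leq 1$, the restriction $H^j_G(\Sigma,\OO)\to H^j_G(E,\OO)$ is bijective by Example~\ref{ex:actions}\eqref{it:curve}.

    Thus \eqref{eq:mv} is surjective for every $j$, and its kernel is $R^ja^G_\ast\OO_Z$. For $j=1$, it is the difference map $\OO_B\oplus\mathcal{A}\to\mathcal{A}$. For $j\geq 2$, it is $\mathcal{A}\to 0$. This proves Step 2.

    By Steps 1 and 2, the long exact sequence of \eqref{eq:triangle} gives $R^jf_\ast\OO_Y=0$ for $j\geq 3$, together with an exact sequence
    \begin{displaymath}
        0\to R^1f_\ast\OO_Y\to i_\ast\OO_B\to i_\ast\mathcal{A}\xrightarrow{\mathcal{H}^2(\theta)}R^2f_\ast\OO_Y\to 0
    \end{displaymath}
    whose middle map is the inclusion. So $R^1f_\ast\OO_Y=0$, and \eqref{it:theta_one} holds.

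    \textit{Step 3: local cohomology.} Since $Z$ is a Cartier divisor supported on $a^{-1}(i(B))$, we have
    \begin{displaymath}
        \RG_{i(B)}\RR a_\ast\OO_T\cong\RR a_\ast\big(\operatorname{colim}_n\OO_T(nZ)/\OO_T\big)[-1].
    \end{displaymath}
    The sheaf $\OO_T(nZ)/\OO_T$ is an iterated extension of negative powers of $L$. By \eqref{eq:vanishing}, the displayed complex has cohomology only in degrees at least three. The terms of $\OO_T^{hG}$ are copies of $q_\ast\OO_T$ in nonnegative degrees. Hence $\RG_{i(B)}\RR a^G_\ast\OO_T$ also has cohomology only in degrees at least three. Applying $\RG_{i(B)}$ to \eqref{eq:triangle} now yields \eqref{it:theta_two}.
\end{proof}

\begin{theorem}\label{thm:main}
    The normal projective fourfold $X$ of Lemma~\ref{lem:fourfold} has the following properties:
    \begin{enumerate}
        \item every local ring of $X$ is a birational derived splinter, and so is $X\times_BU$ for every nonempty affine open $U\subset B$; two such open subschemes cover $X$
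        \item the finite \'etale cover $X\times_BC$ is a birational derived splinter
        \item $\mubds(X)=2$, so $X$ is not a birational derived splinter.
    \end{enumerate}
\end{theorem}

\begin{proof}
    Consider the resolution $g:=f\circ\rho\colon Y^\prime\to X$. We have $\RR g_\ast\OO_{Y^\prime}=\RR f_\ast\OO_Y$. Proposition~\ref{prop:cohomology} gives a distinguished triangle
    \begin{equation}\label{eq:final}
        \OO_X\to\RR g_\ast\OO_{Y^\prime}\xrightarrow{\ \tau\ }i_\ast\mathcal{Q}[-2]\to\OO_X[1]
    \end{equation}
    such that $\tau\circ\theta$ is induced by the surjection $\mathcal{A}\to\mathcal{Q}$.

    Let $B^\prime$ be either a nonempty affine open of $B$ or the curve $C$. Then \eqref{eq:nonsplit} splits on $B^\prime$. In the first case this holds because $\mathcal{Q}$ is locally free, and in the second because $C\times_BC\to C$ has a section. Composing a section of $\mathcal{A}\to\mathcal{Q}$ with $\theta$ splits \eqref{eq:final} on $X\times_BB^\prime$. This scheme is integral; for $B^\prime=C$, note that $X\to B$ has a section. The base change of $g$ is a resolution of it, and has zero obstruction. By Lemma~\ref{lem:resolution_computes}, $X\times_BB^\prime$ is a birational derived splinter. The same lemma applies after localizing at any point. As $B$ is covered by two affine opens, we obtain (1) and (2).

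    Suppose that $\tau$ has a section $s$ on all of $X$. By Proposition~\ref{prop:cohomology}\eqref{it:theta_two}, we can form
    \begin{displaymath}
        \mathcal{H}^2_{i(B)}(\theta)^{-1}\circ\mathcal{H}^2_{i(B)}(s)\colon i_\ast\mathcal{Q}\to i_\ast\mathcal{A}.
    \end{displaymath}
    This is a section of $\mathcal{A}\to\mathcal{Q}$, contradicting the fact that \eqref{eq:nonsplit} does not split. Hence $\delta_g\neq 0$.

    Finally, $\delta_g$ vanishes on each of two open subschemes that cover $X$. Lemma~\ref{lem:supports}, applied to the complement of one of them, gives $\delta_g^{\otimes 2}=0$. So $e(g)=2$, and (3) follows from Lemma~\ref{lem:resolution_computes}.
\end{proof}

\begin{remark}
    Taking local cohomology in \eqref{eq:final} shows that $\mathcal{H}^2_{i(B)}(\OO_X)\cong i_\ast\OO_B$. So the local ring of $X$ at the generic point of $i(B)$ has dimension three and depth two. Proposition~\ref{prop:bound} below shows that a curve of non-Cohen--Macaulay points cannot be avoided.
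\end{remark}

Taking products amplifies the failure of locality.

\begin{corollary}\label{cor:powers}
    For every $n\geq 1$, the local rings of $X^n$ are birational derived splinters, and $\mubds(X^n)=n+1$.
\end{corollary}

\begin{proof}
    Consider the resolution $g^n\colon(Y^\prime)^n\to X^n$. By the K\"unneth formula, $\RR g^n_\ast\OO=(\RR g_\ast\OO_{Y^\prime})^{\boxtimes n}$. External products of local splittings are local splittings, so the first claim follows from Lemma~\ref{lem:resolution_computes}. By the same lemma, it remains to show that $e(g^n)=n+1$.

    The pullback of $\delta_g$ along each projection $X^n\to X$ factors through $\delta_{g^n}$. Hence $\delta_g^{\boxtimes n}$ factors through $\delta_{g^n}^{\otimes n}$. As $I_g$ lies in $\Dbc(X)$, the K\"unneth formula gives
    \begin{displaymath}
        \RR\operatorname{Hom}(I_g^{\boxtimes n},\OO_{X^n})\cong\RR\operatorname{Hom}(I_g,\OO_X)^{\otimes_k n}.
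    \end{displaymath}
    So $\delta_g^{\boxtimes n}\neq 0$, and $e(g^n)\geq n+1$.

    Since $e(g)=2$, the sheaf $\OO_X$ is a retract of a complex $K$ of quasi-coherent sheaves with a two-step filtration whose graded pieces lie in $\langle\RR g_\ast\Dbc(Y^\prime)\rangle_1$. The product filtration on $K^{\boxtimes n}$ has $n+1$ graded pieces. Each is a finite sum of external products of graded pieces of $K$, and so lies in $\langle\RR g^n_\ast\Dbc((Y^\prime)^n)\rangle_1$. As $\OO_{X^n}$ is a retract of $K^{\boxtimes n}$, we get $e(g^n)\leq n+1$.
\end{proof}

We turn to the positive results. These require no assumption on the characteristic and no resolution of singularities.

\begin{proposition}\label{prop:bound}
    Let $X$ be a Noetherian scheme whose local rings are birational derived splinters. Suppose $c\geq 0$ is an integer such that $\dim\overline{\{x\}}\leq c$ whenever $\OO_{X,x}$ is not Cohen--Macaulay. Then $X$ is normal and $\mubds(X)\leq c+1$.
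\end{proposition}

\begin{proof}
    A finite extension of a reduced ring inside its total ring of fractions can split only if it is trivial. So $X$ is normal, and we may assume it is integral. Let $f\colon Y\to X$ be proper birational. We must show that $\delta^{\otimes(c+1)}=0$, where $\delta:=\delta_f$. As $\delta$ factors through the obstruction of $Y_{\operatorname{red}}\to X$, we may assume $Y$ is integral.

    We have $\mathcal{H}^j(I_f)=R^{j-1}f_\ast\OO_Y$ for $j\geq 2$, and $\mathcal{H}^j(I_f)=0$ otherwise. By the dimension inequality, the fiber of $f$ over a point of codimension $l\geq 1$ has dimension at most $l-1$. So $\mathcal{H}^j(I_f)$ is supported in codimension at least $j$. If $\OO_{X,x}$ is Cohen--Macaulay, it follows that $\operatorname{Ext}^l(\mathcal{H}^j(I_f)_x,\OO_{X,x})=0$ for $l<j$. Thus the complex $K:=\RR\mathcal{H}om(I_f,\OO_X)$ has no cohomology in negative degrees at $x$. The support $W_0$ of the bounded coherent complex $\tau^{<0}K$ is therefore a closed subset of dimension at most $c$.

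    By hypothesis, $\delta\in H^0(X,K)$ vanishes at every stalk. Hence it vanishes on an open neighborhood of every point, and it comes from $H^0(X,\tau^{<0}K)$. Choose a nowhere dense closed subset $W_1\subset W_0$ such that $W_0\setminus W_1$ is affine. Coherent sheaves with affine support have no higher cohomology, so $H^0(X\setminus W_1,\tau^{<0}K)=0$. Thus $\delta$ vanishes on $X\setminus W_1$.

    Suppose inductively that $\delta^{\otimes n}$ vanishes away from a closed subset $W_n$ of dimension at most $c-n$. Choose a nowhere dense closed subset $W_{n+1}\subset W_n$ such that $W_n\setminus W_{n+1}$ is the disjoint union of its irreducible components, and such that $\delta$ vanishes on an open neighborhood of each of them. By Lemma~\ref{lem:supports}, $\delta^{\otimes(n+1)}$ vanishes on $X\setminus W_{n+1}$. Since $W_{c+1}$ is empty, we are done.
\end{proof}

\begin{corollary}\label{cor:dimension}
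    Let $X$ be a Noetherian scheme of finite dimension $d$ whose local rings are birational derived splinters. Then $\mubds(X)\leq\max\{1,d-2\}$.
\end{corollary}

\begin{proof}
    Normal local rings of dimension at most two are Cohen--Macaulay. So Proposition~\ref{prop:bound} applies with $c=\max\{0,d-3\}$.
\end{proof}

\end{document}
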